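\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\def\Reals{\mathbb{R}}
\def\Ints{\mathbb{Z}}
\def\mean{\mathbb{E}}
\def\pr{\mathbb{P}}
\def\ld{\lambda}
\def\rx{\epsilon}
\def\dd{\mathrm{d}}
\def\iu{\mathrm{i}}
\def\dtv{d_{\rm TV}}
\def\dks{d_{\rm KS}}
\def\vol{\mathrm{vol}}
\def\dist{\mathrm{dist}}
\def\sppt{\mathrm{sppt}}
\def\Re{\mathrm{Re}}
\def\Im{\mathrm{Im}}
\def\cS{\mathscr{S}}
\def\nm#1{\|#1\|}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}
\begin{center}
  \large
  \textbf{Small jump approximation of arbitrary infinitely divisible
    distributions}
  \\[1.5ex]
  \normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  We ask how well an infinitely divisible distribution on $\Reals^d$
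  can be approximated with a budget of $n$ jumps, when nothing is
  assumed about its L\'evy measure.  The error is measured uniformly
  over convex sets and over semialgebraic sets of bounded complexity.
  If every jump is counted, the worst-case error of the best
  approximation is of exact order $1/n$, with or without a Gaussian
  component.  If a bounded number of Poisson counts may be drawn in one
  step each, then every rate $n^{-A}$ is attained, with constants that
  do not depend on the distribution.  This result extends to the
  finite-dimensional distributions of L\'evy processes.  The jumps to
  be simulated have to be chosen on arithmetic grounds: keeping the
  largest ones cannot give a worst-case error of smaller order than
  $n^{-1/2}$.
\end{abstract}

\section{Introduction}
An infinitely divisible (i.d.) random vector $X$ is usually specified
by a L\'evy measure $\ld$ of infinite or very large mass, so that its
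jumps cannot all be simulated.  The standard remedy is to simulate
about $n$ of them and to put a simple random vector in place of the
others.  In normal approximation \cite{AR,CR}, the largest jumps are
kept and the substitute is Gaussian.

Chi \cite{Chi} observed that the substitute can match more cumulants at
no greater cost, because a Poisson or Gamma variable can be sampled in
bounded expected time whatever its parameters.  His substitutes match
cumulants up to order 4 or 5, and up to order 9 in symmetric cases.
For truncated stable laws, the error in total variation is
$O(n^{-2})$, or $O(n^{-4})$ under symmetry.  He asked how high the
order can be made while the substitute remains easy to sample, and
whether the error can be bounded with universal constants.  He also
left open a substitute of bounded cost in several dimensions, and the
extension to processes.  Schemes of arbitrary order are known for
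smooth test functions and regularly varying L\'evy measures
\cite{Tankov,KOT}, and \cite{KOT} optimizes the scheme for a given jump
intensity.  Total variation bounds for normal approximation are studied
in \cite{CDM}.  These results need a smooth test function or a
sufficiently smooth law, and the rates depend on the behavior of $\ld$
near 0.

Here we drop all conditions on $\ld$.  The law of $X$ may be lattice,
singular, degenerate, or of different types in different directions.
We consider approximations
\begin{align} \label{e:Y}
  Y=\Delta+Z+x_1N_1+\cdots+x_JN_J,
\end{align}
where the terms are independent, $\Delta$ is compound Poisson with
L\'evy measure $w\ld$ for a measurable $w:\Reals^d\to[0,1]$, $Z$ is
Gaussian, the $x_j$ are fixed vectors, and the $N_j$ are Poisson.  Thus
$\Delta$ consists of genuine jumps of $X$, a jump $x$ being kept with
probability $w(x)$.  The error is the largest discrepancy in the
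probability of a convex set or of a set described by a bounded number
of polynomial inequalities of bounded degree.  We prove three things.

First, if $Y$ has at most $n$ jumps on average, those counted by the
$N_j$ included, then the error can be made $O(1/n)$ uniformly in $X$,
and this order cannot be improved (Theorem~\ref{t:count}).  Second, if
each $N_j$ is charged as one operation, as in \cite{Chi}, then for
every $A$ the error can be made $O(n^{-A})$, again uniformly in $X$,
with $J$ independent of $n$ and $X$ (Theorem~\ref{t:order}).  So the
order of approximation is unlimited in every dimension, and the result
holds for L\'evy processes as well.  Third, neither rate can be reached
by keeping the largest jumps, regardless of how many cumulants the
substitute matches (Proposition~\ref{p:size}).

The closest earlier results that are free of assumptions come from the
work on Kolmogorov's uniform limit theorems \cite{AZ}.  Arak
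\cite{Arak80} proved that if a law $F$ on $\Reals$ has a nonnegative
characteristic function, then $F^{*n}$ is within $C/n$, in
Kolmogorov-Smirnov distance, of the compound Poisson law with L\'evy
measure $nF$.  Zaitsev extended this to $\Reals^d$, and G\"otze and
Zaitsev to polyhedra with a bounded number of faces; see \cite{GZ}.  If
$X$ is \emph{symmetric} and $F$ is its $n$th convolution root, this
gives the rate $1/n$ on such polyhedra.  The jumps are then drawn from
$F$, which is as hard to sample as $X$.  For general $F$ on $\Reals$,
the best i.d.\ approximation of $F^{*n}$ has worst-case error of order
$n^{-2/3}$ \cite{Arak81}.  To our knowledge, the rate $1/n$ without
symmetry or on general convex sets, its optimality in the presence of a
Gaussian component, and uniform rates beyond $1/n$ are new.

The proof replaces smoothness by arithmetic structure.  We choose
coordinates in which the unit scale is too fine to be seen by the test
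sets, while $X$ still has a polynomially large concentration at that
scale.  After rounding to a lattice, we show that, apart from at most
$n$ jumps, the phases $t\cdot x$ at all relevant frequencies $t$ lie in
a function space of bounded dimension.  Cumulants are then matched in
that space instead of $\Reals^d$.  The principle that high
concentration forces arithmetic structure is due to Arak
\cite{Arak81,AZ} and underlies inverse Littlewood-Offord theory
\cite{TV,NV}.  Our version uses the level sets of Hal\'asz
\cite{Halasz} and a greedy selection like that of Chang \cite{Chang}.
Moment matching by atoms is used in \cite{Tankov,KOT}, and matching of
three moments by an integer shift of a compound Poisson law goes back
to Presman \cite{Presman}.  Boundaries of test sets are handled by
decoupling, as in \cite{CTV,FKS}.

Section~\ref{s:prelim} fixes notation and Section~\ref{s:results}
states the results.  They are proved in Section~\ref{s:main} on the
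basis of four lemmas, whose proofs are given in Section~\ref{s:aux}.

\section{Preliminaries} \label{s:prelim}
\subsection{Notation}
For a finite measure $\mu$, let $|\mu|$ be its mass and $e(\mu)$ the
compound Poisson law with L\'evy measure $\mu$.  An atom at 0 is allowed
and has no effect.  Gaussian vectors may have any mean and may be
degenerate.  We write $\phi_X$ for the characteristic function of $X$,
and $\dtv$ and $\dks$ for the total variation and Kolmogorov-Smirnov
distances.

For $m\ge1$, let $\cS_m$ be the class of Boolean combinations of $m$
subsets of $\Reals^d$, each of which is a convex Borel set or has the
form $\{p>0\}$ with $p$ a polynomial of degree at most $m$.  Put
\begin{align*}
  \rho_m(X,Y)=\sup_{D\in\cS_m}|\pr\{X\in D\}-\pr\{Y\in D\}|.
\end{align*}
Then $\dks\le\rho_m\le\dtv$.  The distance $\rho_m$ is affine
invariant, and it does not increase if the same independent vector is
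added to $X$ and $Y$.  We also use
\begin{align*}
  d_*(X,Y)=\sup_f|\mean f(X)-\mean f(Y)|,
\end{align*}
where $f$ runs over the $C^3$ functions whose partial derivatives of
orders $0,\ldots,3$ are bounded by 1.

For $a\in\Reals$, let $[a]\in(-\pi,\pi]$ be congruent to $a$ modulo
$2\pi$.  Note that $|[a+b]|\le|[a]|+|[b]|$ and
$1-\cos a\ge 2[a]^2/\pi^2$.  The Haar probability measure on the torus
$\Reals^d/2\pi\Ints^d$ is denoted by $\vol$ or $\dd t$.  For a finitely
supported measure $\mu$ on $\Ints^d$, put
\begin{align*}
  V_\mu(t)=\sum_x[t\cdot x]^2\mu(x).
\end{align*}
The function $\sqrt{V_\mu}$ is even and subadditive.

\subsection{Basic facts}
For real $\xi$, let $Q(\xi)=\sup_a\pr\{a\le\xi\le a+1\}$.  If $\xi$ is
i.d.\ with Gaussian variance $\sigma^2$ and L\'evy measure $\nu$, then,
with an absolute constant $C$ (\cite{Petrov}, Chapter~III),
\begin{align} \label{e:conc}
  Q(\xi)\le C\Big(\sigma^2+\int(x^2\wedge1)\,\nu(\dd x)\Big)^{-1/2}.
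\end{align}
For real $X$ and $Y$ and a bounded interval $I$ of length $|I|$,
integration by parts on $I$ gives
\begin{align} \label{e:parts}
  |\phi_X(t)-\phi_Y(t)|\le(4+|t||I|)\,\dks(X,Y)+2\pr\{X\notin I\}.
\end{align}
For $X,Y\in\Reals^d$,
\begin{align} \label{e:smooth}
  \rho_m(X,Y)\le C(d)\,d_*(X,Y)
  +\sup_{D\in\cS_m}\pr\{\dist(X,\partial D)\le1\}.
\end{align}
To see this, mollify the indicator of the $\frac12$-neighborhood of $D$
by a kernel supported in the ball of radius $\frac12$, and note that
$\cS_m$ is closed under complements.

Finally, $\rho_m$ is lower semicontinuous under convergence in
distribution of both arguments.  Indeed, let $P$ be the sum of the two
limit laws and let $D\in\cS_m$.  In the description of $D$, replace each
$\{p>0\}$ by $\{p>\rx\}$, and each convex set by the closed
$\rx$-neighborhood of a compact convex subset of nearly the same
$P$-measure.  The new set is in $\cS_m$ and approximates $D$ in
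$P$-measure.  Its boundary is $P$-null for all but countably many
$\rx>0$.

\section{Approximation with a budget of jumps} \label{s:results}
\subsection{Optimal error when all jumps are counted}
\begin{theorem} \label{t:count}
  1) There are $J$ and $C$, depending only on $(d,m)$, with the
  following property.  For every i.d.\ $X\in\Reals^d$ and $n\ge1$, there
  is $Y$ of the form \eqref{e:Y}, with $Z$ nonrandom, such that
  \begin{align*}
    \int w\,\dd\ld+\sum_{j=1}^J\mean N_j\le n,
    \qquad \rho_m(X,Y)\le\frac Cn.
  \end{align*}

  2) There is an absolute constant $c>0$ such that the following holds
  for all large $n$.  If $X$ is Gamma with shape parameter $64n$, and
  $Y$ is the sum of a Gaussian variable and an independent compound
  Poisson variable whose L\'evy measure has mass at most $n$, then
  $\dks(X,Y)\ge c/n$.
\end{theorem}

By placing the Gamma variable on a coordinate axis, we see that the
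minimax error is of exact order $1/n$ in every dimension.  In 2) the
jumps of $Y$ are unrestricted and $X$ has a smooth density.  Hence
neither a cleverer jump law nor smoothness of $X$ removes the barrier.

\subsection{Approximation of arbitrary order}
The barrier disappears when the $N_j$ may have large means.  This does
not affect the order of the sampling cost (\cite{Devroye}, Chapter~X).

\begin{theorem} \label{t:order}
  Given $A\ge1$, there are $J$ and $C$, depending only on $(d,m,A)$,
  with the following property.  For every L\'evy process $X(t)$ in
  $\Reals^d$ with L\'evy measure $\ld$ and every $n\ge1$, there is a
  L\'evy process
  \begin{align} \label{e:Yt}
    Y(t)=\Delta(t)+Z(t)+x_1N_1(t)+\cdots+x_JN_J(t)
  \end{align}
  such that
  \begin{align*}
    \rho_m(X(t),Y(t))\le C\,t\,n^{-A}\quad\text{for all } t\ge1.
  \end{align*}
  The terms in \eqref{e:Yt} are independent, $\Delta$ is a compound
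  Poisson process with L\'evy measure $w\ld$, where $0\le w\le1$ and
  $\int w\,\dd\ld\le n$, $Z$ is a possibly degenerate Brownian motion
  with drift, and the $N_j$ are Poisson processes.
\end{theorem}

\begin{cor} \label{c:path}
  With other constants $J$ and $C$ depending only on $(d,m,A)$, the
  process \eqref{e:Yt}, still with $\int w\,\dd\ld\le n$, can be chosen
  so that
  \begin{align*}
    \rho_m\big((X(t_i))_{i\le l},\,(Y(t_i))_{i\le l}\big)\le Cn^{-A}
  \end{align*}
  for all $l$ and all $0=t_0<t_1<\cdots<t_l\le1$ with
  $t_i-t_{i-1}\ge n^{-1/2}$.  Here $\rho_m$ is the distance in
  $\Reals^{dl}$.
\end{cor}
\begin{proof}
  Apply Theorem~\ref{t:order} to $X(t/\sqrt n)$, with $\sqrt n$ and
  $2A+1$ in place of $n$ and $A$, and return to the original time scale.
  The $i$th increments of $X$ and $Y$ are then at distance at most
  $C(t_i-t_{i-1})n^{-A}$.  Exchange the increments one at a time.  Given
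  all the other increments, an event from $\cS_m$ in $\Reals^{dl}$
  is an event from $\cS_m$ in $\Reals^d$ for the remaining one.
\end{proof}

\noindent{\it Remark.}
\begin{enumerate}[itemsep=0ex, topsep=.5ex]
\item The distance $\rho_m$ cannot be replaced by $\dtv$.  There are
  continuous singular i.d.\ laws on $\Reals$ with purely atomic L\'evy
  measure (\cite{Sato}, Section~27).  For such a law, every $Y$ as in
  \eqref{e:Y} is discrete or absolutely continuous, so $\dtv(X,Y)=1$.
  For lattice laws with polynomial concentration,
  Proposition~\ref{p:lattice} below does give bounds on $\dtv$.
\item The theorems assert that $w$, $x_j$ and the other parameters
  exist.  We do not bound the cost of computing them, and the constants
  from our proof are very large.  In Theorem~\ref{t:order} the proof
  gives $J\le e^{C(d,m)A}$.
\end{enumerate}

\subsection{Selection of jumps by size}
The usual rule keeps all jumps larger than a threshold $r$ and none
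smaller than $r$.  For the L\'evy measure below, a budget of $n$ forces
$r\ge1$.

\begin{prop} \label{p:size}
  Let $X\sim e(\ld)$, where $\ld$ is the sum of $2n\delta_1$ and the
  Lebesgue measure on $(0,1)$.  If $Y$ has the form \eqref{e:Y} with
  $w=0$ on $(0,1)$, then $\dks(X,Y)\ge c(J)\,n^{-1/2}$, where $c(J)>0$
  depends only on $J$.
\end{prop}

\section{Proofs of main results} \label{s:main}
\subsection{Lattice case} \label{ss:lattice}
Fix $A,\beta\ge1$.  In this subsection and in
Section~\ref{ss:aux-lattice}, the constants $c$ and $C$ depend only on
$(A,\beta)$, and $n$ is large in terms of $(A,\beta)$.  Put
\begin{align*}
  \delta=n^{-1/20},\quad R=n^{3/5},\quad \kappa=n^{-1/2}.
\end{align*}
Let $\mu$ be a finitely supported measure on $\Ints^d$ such that
\begin{align} \label{e:hyp}
  |\mu|\le n^\beta,\qquad \vol\{V_\mu\le R\}\ge n^{-\beta}.
\end{align}
For $G\subset\sppt(\mu)$, let $\mu_G$ be the restriction of $\mu$ to
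$G$.  For $\xi\in\Reals^G$, let
$\nm\xi^2=\sum_{x\in G}\xi(x)^2\mu(x)$.  The first lemma provides the
space in which cumulants will be matched.

\begin{lemma} \label{l:structure}
  There are $G\subset\sppt(\mu)$ and a linear space
  $E\subset\Reals^G$ with the following properties.

  1) $|\mu-\mu_G|\le n$ and $\dim E\le21\beta$.

  2) For each $t$ in $\Omega=\{V_{\mu_G}\le R\}$, the function
  $\xi_t(x)=[t\cdot x]$, $x\in G$, belongs to $E$.

  3) $\max_G|\xi|\le C\delta\nm\xi/\sqrt R$ for all $\xi\in E$.
\end{lemma}

The second lemma shows that matching on $E$ controls total variation.
Let $e_x$, $x\in G$, be the unit vectors of $\Ints^G$, and let
$\Pi v=\sum_xv_xx\in\Ints^d$ for $v\in\Ints^G$.  Given $b\in\Ints^G$
and a finitely supported measure $\nu$ on $\Ints^G$, define for complex
functions $\zeta$ on $G$
\begin{align*}
  \Psi_0(\zeta)=\sum_{x\in G}(e^{\iu\zeta(x)}-1)\mu(x),\qquad
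  \Psi_1(\zeta)=\iu\ip\zeta b+\sum_v(e^{\iu\ip\zeta v}-1)\nu(v),
\end{align*}
where $\ip\zeta v=\sum_x\zeta(x)v_x$.

\begin{lemma} \label{l:transfer}
  Let $n^{-A}\le\rx\le1/n$.  Suppose $\nu(e_x)\ge\kappa\mu(x)$ for all
  $x\in G$, and
  \begin{align} \label{e:match}
    |\Psi_1(\xi+\iu\eta)-\Psi_0(\xi+\iu\eta)|\le C\rx(1+\nm\xi)^4
  \end{align}
  for all $\xi,\eta\in E$ with $\nm\xi\le2\sqrt R$ and $\nm\eta\le1$.
  Let $\Pi\nu$ be the image of $\nu$ under $\Pi$.  Then
  \begin{align*}
    \dtv\big(e(s\mu_G),\ \delta_{s\Pi b}*e(s\,\Pi\nu)\big)\le C\rx
  \end{align*}
  for $s=1$ and, if $b=0$, for all $s\in[1,2]$.
\end{lemma}

\begin{prop} \label{p:lattice}
  Under \eqref{e:hyp} there are $w:\Ints^d\to[0,1]$ with $|w\mu|\le Cn$,
  measures $\alpha$ and $\alpha'$ on $\Ints^d$ with at most $C$ atoms
  each, and $b'\in\Ints^d$, such that
  \begin{gather}
    \dtv\big(e(s\mu),\,e(s(w\mu+\alpha))\big)\le Cn^{-A},
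    \quad s\in[1,2], \label{e:lat1}\\
    \dtv\big(e(\mu),\,\delta_{b'}*e(w\mu+\alpha')\big)\le C/n,
    \qquad |\alpha'|\le Cn. \label{e:lat2}
  \end{gather}
\end{prop}
\begin{proof}
  Take $G$ and $E$ from Lemma~\ref{l:structure} and let
  $q=\lceil20(A+\beta)\rceil$.  The polynomials of degree at most $q$ in
  elements of $E$ form a space of dimension at most $C$.  By
  Carath\'eodory's theorem, there is a measure $\alpha_1$ on $G$ with at
  most $C$ atoms that gives each of them the same integral as
  $(1-\kappa)\mu_G$ does.  Let $\nu$ put mass
  $\kappa\mu(x)+\alpha_1(x)$ at $e_x$, and let $b=0$.  For
  $\zeta=\xi+\iu\eta$ as in \eqref{e:match}, we have
  $\max|\zeta|\le C\delta$ by 3) of Lemma~\ref{l:structure}.  Taylor
  expansion to order $q$ gives
  \begin{align*}
    |\Psi_1(\zeta)-\Psi_0(\zeta)|\le Cn^\beta\delta^{q+1}\le Cn^{-A}.
  \end{align*}
  Thus Lemma~\ref{l:transfer} yields
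  \begin{align} \label{e:step1}
    \dtv\big(e(s\mu_G),\,e(s\kappa\mu_G)*e(s\alpha_1)\big)\le Cn^{-A},
    \quad s\in[1,2].
  \end{align}

  Next we reduce the mass of $\alpha_1$.  Let $x$ be an atom with
  $a=\alpha_1(x)>n$, and let $L=\lceil\sqrt{a/n}\,\rceil\ge2$.  Choose
  $a_0\in[0,2)$ so that $b_x=(a-a_0)(1-L^{-2})$ is an integer.  Replace
  the mass $a$ at $e_x$ by the shift $b_xe_x$, the mass $a_0$ at $e_x$,
  and the masses
  \begin{align*}
    \tfrac12(a-a_0)(L^{-2}\pm L^{-3})\quad\text{at}\quad\pm Le_x.
  \end{align*}
  The new masses add up to at most $n+2$.  With $u=\iu\zeta(x)$, the
  contribution of the shift and the new masses to $\Psi_1(\zeta)$ has
  the same Taylor coefficients as $a(e^u-1)$ up to $u^3$.  Since
  $\alpha_1$ matches second moments, $a|u|^2\le(1+\nm\xi)^2$.  Also
  $L^2\le4a/n$, so $L|u|\le2(1+\nm\xi)/\sqrt n\le1$.  Therefore the
  replacement changes $\Psi_1(\zeta)$ by at most
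  \begin{align*}
    CaL^2|u|^4\le C(1+\nm\xi)^4/n.
  \end{align*}
  Do this for every atom of mass greater than $n$.  By
  Lemma~\ref{l:transfer} with $\rx=1/n$, we get $b_1\in\Ints^d$ and
  $\alpha_1'$, with at most $C$ atoms and $|\alpha_1'|\le Cn$, such that
  \begin{align} \label{e:step2}
    \dtv\big(e(\mu_G),\,e(\kappa\mu_G)*\delta_{b_1}*e(\alpha_1')\big)
    \le C/n.
  \end{align}

  Keep the jumps with L\'evy measure $\mu-\mu_G$, whose mass is at most
  $n$.  By \eqref{e:step1} and \eqref{e:step2}, it remains to
  approximate $e(s\kappa\mu_G)$.  The measure $\kappa\mu_G\le\mu$
  satisfies \eqref{e:hyp} and has mass at most $\kappa|\mu|$, so the step
  can be repeated.  After $\lceil2\beta\rceil$ steps the remaining
  measure has mass at most 1, and we keep it too.  The measures that were
  kept add up to $w\mu$ with $0\le w\le1$ and $|w\mu|\le Cn$.  Summing
  the atoms, shifts and errors from all steps gives \eqref{e:lat1} and
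  \eqref{e:lat2}.
\end{proof}

\subsection{General case} \label{ss:general}
Two more lemmas reduce the general case to the lattice case.  A slab is
the closed region between two parallel hyperplanes.

\begin{lemma} \label{l:frame}
  Let $U\in\Reals^d$ have a density and let $0<\gamma<1$.  There are
  linear coordinates on $\Reals^d$ in which each coordinate $\xi$ of $U$
  has $Q(\xi)\ge\gamma$, and
  \begin{align} \label{e:slab}
    \pr\{U\in S\}\le C(d)K\gamma
    \quad\text{for every slab $S$ of width } K\ge1.
  \end{align}
\end{lemma}

\begin{lemma} \label{l:boundary}
  Let $k=d\max(d+1,m)$.  Let $U_0,\ldots,U_k$ be independent, with
  $U_1,\ldots,U_k$ satisfying \eqref{e:slab}.  Then for all $D\in\cS_m$,
  \begin{align*}
    \pr\{\dist(U_0+\cdots+U_k,\partial D)\le1\}
    \le C(d,m)\,\gamma^{2^{-k}}.
  \end{align*}
\end{lemma}

We prove Theorem~\ref{t:order} and 1) of Theorem~\ref{t:count} together.
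For the latter, take $A=1$, write $X=X(1)$ for a L\'evy process $X(t)$,
and consider only the time $s=1$.  For the former, it is enough to
consider times $s\in[1,2]$, since any $t\ge1$ is a sum of
$\lfloor t\rfloor$ of them.  Constants now depend on $(d,m,A)$.  It
suffices to treat large $n$ and to meet a budget of $Cn$ jumps, as $n$
can then be replaced by $n/C$.  The jumps outside a large ball have
intensity at most 1 and can all be kept.  So we assume that $\ld$ has
bounded support.

\medskip\noindent{\it Step 1: choice of coordinates.}
In Steps 1--3, suppose the Gaussian covariance $\Sigma$ of $X(1)$ is
nonsingular.  Let $k$ be as in Lemma~\ref{l:boundary} and
$\gamma=n^{-2^kA}$.  Use the coordinates that Lemma~\ref{l:frame} gives
for $U=X(1/k)$.  By Lemma~\ref{l:boundary} and \eqref{e:smooth}, for
every $s\ge1$ and every random vector $Y$,
\begin{align} \label{e:reduce}
  \rho_m(X(s),Y)\le C\,d_*(X(s),Y)+Cn^{-A}.
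\end{align}
By \eqref{e:conc}, applied to the coordinates of $U$,
\begin{align} \label{e:var}
  \mathrm{tr}\,\Sigma+\int(\nm x^2\wedge1)\,\ld(\dd x)\le C\gamma^{-2}.
\end{align}

\medskip\noindent{\it Step 2: passage to a lattice.}
Let $h_0=\gamma^4$.  Let $\sigma_i^2$ and $v_i$ be the eigenvalues and
orthonormal eigenvectors of
$\Sigma+\int_{\nm x\le h_0}xx^\top\ld(\dd x)$, and put
\begin{align*}
  \alpha_0=\sum_{i=1}^d\frac{\sigma_i^2}{2h_0^2}
  (\delta_{h_0v_i}+\delta_{-h_0v_i}),\qquad
  \ld'=\mathbf1\{\nm x>h_0\}\ld+\alpha_0.
\end{align*}
By \eqref{e:var}, $|\ld'|\le C\gamma^{-10}$.  In $X$, replace the
Brownian part and the compensated jumps of norm at most $h_0$ by a
compound Poisson process with L\'evy measure $\alpha_0$.  The result is
a L\'evy process $X'$, independent of $X$, with
$X'(s)\sim\delta_{sb_0}*e(s\ld')$ for some $b_0\in\Reals^d$.  The
exchanged parts have equal means and covariances.  Hence, for $f$ as in
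the definition of $d_*$, Taylor's formula and \eqref{e:var} show that the
generators satisfy
$|(\mathcal L-\mathcal L')f|\le Ch_0\gamma^{-2}=C\gamma^2$.  From
\begin{align*}
  \mean f(X(s))-\mean f(X'(s))
  =\int_0^s\mean(\mathcal L-\mathcal L')f(X(u)+X'(s-u))\,\dd u
\end{align*}
we get $d_*(X(s),X'(s))\le C\gamma^2$ for $0<s\le2$.

Let $h=\gamma^{12}$, let $g(x)=\lfloor x/h\rfloor\in\Ints^d$
coordinatewise, and let $\mu$ be the image of $\ld'$ under $g$.  It has
finite support.  Consider a compound Poisson vector with L\'evy measure
at most $2\ld'$.  Replacing each of its jumps $x$ by $hg(x)$ moves it by
at most
\begin{align} \label{e:round}
  Ch|\ld'|\le C\gamma^2
\end{align}
in expected norm, and hence by at most $C\gamma^2$ in $d_*$.  So, if
$T(s)\sim e(s\mu)$,
\begin{align} \label{e:T}
  d_*(X(s),\,sb_0+hT(s))\le C\gamma^2,\quad 0<s\le2.
\end{align}

\medskip\noindent{\it Step 3: the approximation.}
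We check \eqref{e:hyp}.  Each coordinate of $X(1/k)$ has
$Q\ge\gamma$.  By \eqref{e:T} and a smooth cutoff, each coordinate of
$hT(1/k)$ lies in some interval of length 3 with probability at least
$\gamma/2$.  So each coordinate of $T(1/k)$ has an atom of mass at
least $c\gamma^{13}$.  Let $\mathbf e_1,\ldots,\mathbf e_d$ be the unit
vectors of $\Reals^d$.  By Fourier inversion,
\begin{align*}
  \frac1{2\pi}\int_{-\pi}^\pi e^{-cV_\mu(u\mathbf e_j)}\,\dd u
  \ge c\gamma^{13},\quad j=1,\ldots,d.
\end{align*}
Since $e^{-cR/d^2}=o(\gamma^{13})$, the set
$\{u:V_\mu(u\mathbf e_j)\le R/d^2\}$ has Haar measure at least
$\gamma^{14}$.  By subadditivity of $\sqrt{V_\mu}$, we have $V_\mu\le R$
on the product of these $d$ sets.  Thus \eqref{e:hyp} holds with
$\beta=14d\,2^kA$.

Apply Proposition~\ref{p:lattice}, and denote by $\bar w$ the function
it provides.  Let $Y$ be the compound Poisson process with drift $b_0$
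whose L\'evy measure is the sum of $(\bar w\circ g)\ld'$ and the image of
$\alpha$ under $x\mapsto hx$.  By \eqref{e:T}, \eqref{e:lat1} and
\eqref{e:round}, $d_*(X(s),Y(s))\le Cn^{-A}$ for $s\in[1,2]$.  By
\eqref{e:reduce}, the same bound holds for $\rho_m$.  The L\'evy measure
of $Y$ consists of $w\ld$, where
$w(x)=\bar w(g(x))\mathbf1\{\nm x>h_0\}$, and at most $C$ atoms.
Moreover $|(\bar w\circ g)\ld'|=|\bar w\mu|\le Cn$.  This proves
Theorem~\ref{t:order} for nonsingular $\Sigma$.  For
Theorem~\ref{t:count}, use $\alpha'$, the drift $b_0+hb'$, and
\eqref{e:lat2}.  The total jump intensity is then at most $Cn$.

\medskip\noindent{\it Step 4: singular $\Sigma$.}
Work in the original coordinates.  Let $X_i=X+W/i$, $i\ge1$, where $W$
is an independent standard Brownian motion.  Steps 1--3 give processes
$Y_i$ without Brownian part, with L\'evy measures
$\nu_i=w_i\ld+\sum_{j\le J}a_{ij}\delta_{x_{ij}}$, such that
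$\rho_m(X_i(s),Y_i(s))\le\rx$.  Here $\rx=Cn^{-A}$ does not depend on
$i$, and we may assume $\rx\le1/16$.  Choose a closed ball $O$ about 0,
of radius $r_0$, that contains $\sppt(\ld)$ and has
$\pr\{X_i(1)\notin O\}\le\rx$ for all $i$.  Then
$\pr\{Y_i(1)\notin O\}\le2\rx$.

Let $a=\min(1,\nu_i\{\nm x>2r_0\})$.  Write $Y_i(1)=Y'+Y''$ with
independent terms, where $Y''$ is compound Poisson with intensity $a$
and jumps of norm greater than $2r_0$.  If $\chi$ is such a jump, then
$Y'$ and $Y'+\chi$ cannot both be in $O$.  Considering the events that
$Y''$ has no jump and exactly one jump, we get $2\rx\ge ae^{-a}\ge a/e$.
Hence $\nu_i\{\nm x>2r_0\}\le6\rx$.  Delete the atoms with
$\nm{x_{ij}}>2r_0$.  After this, $\rho_m(X_i(s),Y_i(s))\le13\rx$ and
$\pr\{Y_i(1)\in O\}\ge1/2$.  By \eqref{e:conc}, the variances of
$Y_i(1)$ are bounded in $i$, and then so are the means.

Pass to a subsequence along which the means, the finite measures
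$w_i\ld$, the points $x_{ij}$ and the matrices
$a_{ij}x_{ij}x_{ij}^\top$ all converge.  Away from 0, the limit of
$w_i\ld$ is dominated by $\ld$, so it equals $w\ld$ with $0\le w\le1$
and $|w\ld|\le Cn$.  If $x_{ij}\to x_j\ne0$, then $a_{ij}$ converges.  If
$x_{ij}\to0$, then the exponent of the $j$th compensated Poisson term
converges to that of a Brownian motion.  In the setting of
Theorem~\ref{t:count} this Brownian motion vanishes, as $a_{ij}\le Cn$,
and the bound on the total intensity is preserved.  Thus $Y_i(s)\to Y(s)$
in distribution for each $s$, with $Y$ of the required form.  By lower
semicontinuity, $\rho_m(X(s),Y(s))\le13\rx$.  This completes both
proofs.
\qed

\subsection{Lower bounds}
\begin{proof}[Proof of Theorem \ref{t:count}, 2)]
  Let $N=64n$.  After an affine map, $X$ has mean 0 and variance 1, and
  uniformly for $|t|\le4$,
  \begin{align} \label{e:gamma}
    \log\phi_X(t)=-\frac{t^2}2-\frac{\iu t^3}{3\sqrt N}
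    +\frac{t^4}{4N}+O(N^{-3/2}).
  \end{align}
  We may assume $\rx:=\dks(X,Y)\le1/n$.  Since $\mean X^4$ is bounded,
  \eqref{e:parts} with $I=[-n^{1/4},n^{1/4}]$ gives
  $\phi_Y-\phi_X=O(n^{-3/4})$ on $[-4,4]$.  So, with continuous
  logarithms,
  \begin{align} \label{e:linear}
    \Lambda:=\log\phi_Y-\log\phi_X
    =\frac{\phi_Y-\phi_X}{\phi_X}+O(n^{-3/2})=O(n^{-3/4})
    \quad\text{on } [-4,4].
  \end{align}
  Let $\nu$ be the L\'evy measure of $Y$, $\psi=\log\phi_Y$, and
  $a(t)=\int(1-\cos tx)^2\nu(\dd x)$.  The drift and the Gaussian part
  cancel in the identities
  \begin{align*}
    \Re[\psi(2t)-4\psi(t)]=2a(t),\qquad
    \Im[2\psi(t)-\psi(2t)]=2\int\sin tx\,(1-\cos tx)\,\nu(\dd x).
  \end{align*}
  Let $t\in[1,2]$.  By \eqref{e:gamma} and \eqref{e:linear}, the second
  quantity equals $(2+o(1))t^3/\sqrt N$.  By $\sin^2\le2(1-\cos)$ and
  H\"older's inequality, it is at most $2\sqrt2\,a(t)^{3/4}n^{1/4}$.
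  Therefore $2a(t)\ge(2^{7/3}+o(1))t^4/N$.  On the other hand,
  $\Re[\log\phi_X(2t)-4\log\phi_X(t)]=(3+o(1))t^4/N$.  As $2^{7/3}>5$,
  for large $n$,
  \begin{align*}
    \Re[\Lambda(2t)-4\Lambda(t)]\ge1/N,\quad t\in[1,2].
  \end{align*}
  Integrate against a fixed smooth probability density $\omega$
  supported in $[1,2]$.  By \eqref{e:linear},
  \begin{align*}
    \frac1N\le|\mean f(Y)-\mean f(X)|+O(n^{-3/2}),\qquad
    f(x)=\int\frac{\frac12\omega(t/2)-4\omega(t)}{\phi_X(t)}
    \,e^{\iu tx}\,\dd t.
  \end{align*}
  The first two derivatives of $1/\phi_X$ on $[1,4]$ are bounded
  uniformly in $n$.  Hence $\int|f'|\le C$ and
  $|\mean f(Y)-\mean f(X)|\le C\rx$, which gives $\rx\ge c/n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:size}]
  In this proof $c$ and $C$ are absolute constants.  Since $w\ld$ is a
  multiple of $\delta_1$,
  \begin{align*}
    g(l):=-\log|\phi_Y(2\pi l)|
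    =2\pi^2\sigma^2l^2+\sum_{j=0}^Ja_j(1-\cos2\pi lx_j)
  \end{align*}
  for some $\sigma,a_j\ge0$, with $x_0=1$.  For every integer $l\ge1$,
  $|\phi_X(2\pi l)|=e^{-1}$.  Let $M$ be a large even integer and
  $K=M^{J+2}$.  Suppose $\dks(X,Y)\le c/(K\sqrt n)$ with $c$ small.
  Apply \eqref{e:parts} with an interval of length $C\sqrt n$ centered at
  $\mean X$.  It follows that $1/2\le g(l)\le2$ for $1\le l\le K$.

  Let $\theta_j=[2\pi x_j]$.  The average of $1-\cos l\theta_j$ over
  $1\le l\le K$ is at least $c\min(1,K^2\theta_j^2)$.  Hence
  $\sigma^2\le CK^{-2}$, and for each $j$, either $a_j\le C$ or
  $a_j\theta_j^2\le CK^{-2}$.  By Dirichlet's theorem, there is
  $1\le l\le M^{J+1}$ with $|[l\theta_j]|\le2\pi/M$ for all $j$.  For
  this $l$, every term of $g(l)$ is at most $CM^{-2}$.  If $M=M(J)$ is
  large, then $g(l)<1/2$, a contradiction.
\end{proof}

\section{Proofs of auxiliary results} \label{s:aux}
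\subsection{Lemmas for lattice case} \label{ss:aux-lattice}
\begin{proof}[Proof of Lemma \ref{l:structure}]
  We first find $G$ such that
  \begin{align} \label{e:small}
    |[t\cdot x]|\le\delta\quad
    \text{whenever } x\in G \text{ and } V_{\mu_G}(t)\le R.
  \end{align}
  Let $\Omega_0=\{V_\mu\le R\}$, $l=\lfloor\beta\log_2n\rfloor+2$ and
  $\delta_0=\delta/(l+1)$.  Let $G_0$ be the set of $x\in\sppt(\mu)$
  such that
  \begin{align*}
    \vol\{t\in\Omega_0:|[t\cdot x]|>\delta_0\}\le\vol(\Omega_0)/(2l).
  \end{align*}
  For each $t\in\Omega_0$, we have
  $\mu\{x:|[t\cdot x]|>\delta_0\}\le R/\delta_0^2$.  By Fubini's theorem
  and Markov's inequality, $|\mu-\mu_{G_0}|\le2lR/\delta_0^2$.

  If \eqref{e:small} fails for $G_{i-1}$, pick $t_i$ and
  $x_i\in G_{i-1}$ that violate it, and put
  \begin{align*}
    G_i=\{x\in G_{i-1}:|[t_i\cdot x]|\le\delta_0\}.
  \end{align*}
  Then $\mu(G_{i-1}\setminus G_i)\le R/\delta_0^2$.  Suppose this goes
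  on for $l$ steps.  Since all $x_i\in G_0$, the set
  \begin{align*}
    \Omega'=\{t\in\Omega_0:|[t\cdot x_i]|\le\delta_0,\ i=1,\ldots,l\}
  \end{align*}
  has volume at least $n^{-\beta}/2$.  Its translates by
  $\sum\rx_it_i$, $\rx\in\{0,1\}^l$, are disjoint.  Indeed, suppose the
  translates for $\rx\ne\rx'$ meet, and let $j$ be the last index at
  which $\rx$ and $\rx'$ differ.  As $x_j\in G_i$ for all $i<j$,
  evaluation at $x_j$ gives
  $|[t_j\cdot x_j]|\le2\delta_0+(j-1)\delta_0\le\delta$, contrary to the
  choice of $(t_j,x_j)$.  Thus $2^ln^{-\beta}/2\le1$, which is false.  So
  the procedure stops earlier, at a set $G$ that satisfies
  \eqref{e:small} and has
  \begin{align*}
    |\mu-\mu_G|\le3lR/\delta_0^2\le Cn^{7/10}(\log n)^3\le n.
  \end{align*}

  Let $E$ be the span of $\{\xi_t:t\in\Omega\}$, so that 2) holds.  The
  set $\Omega$ is compact and contains $\Omega_0$, and by
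  \eqref{e:small}, $t\mapsto\xi_t$ is continuous on it.  Suppose
  $\dim E\ge r_1:=\lfloor21\beta\rfloor+1$.  Choose $r_1$ points of $G$
  such that the restrictions of the $\xi_t$ to these points span
  $\Reals^{r_1}$.  Choose $t_1,\ldots,t_{r_1}\in\Omega$ to maximize the
  absolute determinant of their restrictions.  By Cramer's rule, each
  restricted $\xi_t$, $t\in\Omega$, has coordinates in $[-1,1]$ in this
  basis.  Let $L=\lfloor1/(r_1\delta)\rfloor\ge n^{1/21}$, and consider
  the translates of $\Omega$ by $3\sum k_it_i$, with integers
  $0\le k_i<L$.  If two of them meet, then for some $t,t'\in\Omega$ the
  function
  \begin{align*}
    \xi_t-\xi_{t'}+3\sum_i(k_i-k_i')\xi_{t_i}
  \end{align*}
  takes values in $2\pi\Ints$.  It is bounded by
  $2\delta+3r_1L\delta<2\pi$, so it vanishes.  Taking coordinates gives
  $3|k_i-k_i'|\le2$, so $k_i=k_i'$ for all $i$.  The translates are
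  therefore disjoint, and $n^{r_1/21}n^{-\beta}\le1$, a contradiction.
  This proves 1).

  To prove 3), let $r=\dim E\ge1$ and take a basis
  $\xi_{t_1},\ldots,\xi_{t_r}$ of $E$ with $t_i\in\Omega$.  Each basis
  element has maximum at most $\delta$ and norm at most $\sqrt R$.  Let
  $\xi=\sum a_i\xi_{t_i}$ have $\max|\xi|=2\delta$.  By Dirichlet's
  theorem, there are integers $1\le j\le(2r)^r$ and $k_i$ with
  $|ja_i-k_i|\le1/(2r)$.  Then $\xi'=\sum k_i\xi_{t_i}$ satisfies
  \begin{align*}
    \max|\xi'-j\xi|\le\delta/2,\qquad\nm{\xi'-j\xi}\le\sqrt R/2.
  \end{align*}
  In particular $\delta<\max|\xi'|<\pi$.  So $\xi'(x)=[t\cdot x]$ with
  $t=\sum k_it_i$, and $t\notin\Omega$ by \eqref{e:small}.  Hence
  $\nm{\xi'}^2=V_{\mu_G}(t)>R$ and $\nm\xi\ge\sqrt R/(2j)\ge c\sqrt R$.
  By homogeneity, 3) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:transfer}]
  Let $K_0,K_1\in\Ints^G$ be random vectors with
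  $\mean e^{\iu\ip\zeta{K_j}}=e^{s\Psi_j(\zeta)}$.  We have to bound
  $\dtv(\Pi K_0,\Pi K_1)$.  Identify $E$ with $\Reals^r$ by an
  orthonormal basis.  For $v\in\Ints^G$, define $y(v)\in\Reals^r$ by
  \begin{align*}
    \xi\cdot y(v)=\ip\xi v-s\sum_{x\in G}\xi(x)\mu(x),\quad\xi\in E.
  \end{align*}
  For $\vartheta\in\Reals^G$ and $\eta\in E$ with $\nm\eta\le1$, put
  \begin{align*}
    \Phi_j(\vartheta,\eta)
    =\mean\exp\{\iu\ip\vartheta{K_j}-\eta\cdot y(K_j)\},\qquad
    V(\vartheta)=\sum_{x\in G}[\vartheta(x)]^2\mu(x).
  \end{align*}
  By 3) of Lemma~\ref{l:structure}, $\max|\eta|\le1$.  So
  $\Phi_0(0,\eta)=\exp\{s\sum_G(e^{-\eta}-1+\eta)\mu\}\le C$, and by
  \eqref{e:match}, $\Phi_1(0,\eta)\le C$.  Next,
  \begin{align*}
    \frac{|\Phi_1(\vartheta,\eta)|}{\Phi_1(0,\eta)}
    =\exp\Big\{-s\sum_ve^{-\ip\eta v}(1-\cos\ip\vartheta v)\nu(v)\Big\},
  \end{align*}
  and a similar formula holds for $\Phi_0$.  As
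  $\nu(e_x)\ge\kappa\mu(x)$, we obtain
  \begin{align} \label{e:decay}
    |\Phi_0(\vartheta,\eta)|\le Ce^{-cV(\vartheta)},\qquad
    |\Phi_1(\vartheta,\eta)|\le Ce^{-c\kappa V(\vartheta)}.
  \end{align}
  If $\xi\in E$ and $\nm\xi\le2\sqrt R$, then $\max|\xi|<\pi$, so
  $V(\xi)=\nm\xi^2$.  Use \eqref{e:match}, the inequality
  $|e^z-1|\le|z|e^{|z|}$, and $\rx R\le n^{-2/5}$.  They give
  \begin{align} \label{e:near}
    |\Phi_0(\xi,\eta)-\Phi_1(\xi,\eta)|\le C\rx e^{-c\nm\xi^2},
    \quad\xi\in E,\ \nm\xi\le2\sqrt R.
  \end{align}

  Let $\Omega_1=\{V_{\mu_G}\le1\}$.  If $t,t'\in\Omega$ and
  $\nm{\xi_t-\xi_{t'}}\le1$, then $t-t'\in\Omega_1$.  So the set of
  $t\in\Omega$ with $\xi_t$ in a given ball of diameter 1 has volume at
  most $\vol(\Omega_1)$.  Covering $\Reals^r$ by such balls, we get
  \begin{align} \label{e:cover}
    \vol(\Omega_1)\ge cR^{-r/2}\vol(\Omega)\ge n^{-C},\qquad
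    \sup_{\xi\in E}\int_\Omega e^{-c\nm{\xi_t+\xi}^2}\dd t
    \le C\vol(\Omega_1).
  \end{align}

  Let $\chi$ be a smooth probability density on $\Reals^r$ supported in
  the ball of radius $1/2$.  For $z\in\Reals^r$ and $u\in\Ints^d$, put
  \begin{align*}
    M_z(u)=\mean[\chi(y(K_0)-z);\,\Pi K_0=u]
    -\mean[\chi(y(K_1)-z);\,\Pi K_1=u].
  \end{align*}
  Then $\int M_z(u)\,\dd z=\pr\{\Pi K_0=u\}-\pr\{\Pi K_1=u\}$.  It is
  therefore enough to prove
  \begin{align} \label{e:two}
    \#\,\sppt(M_z)\le\frac4{\vol(\Omega_1)},\qquad
    \max_u|M_z(u)|\le C\rx e^{-\nm z}\vol(\Omega_1).
  \end{align}

  Let $u,u'\in\sppt(M_z)$.  Then $u=\Pi v$ and $u'=\Pi v'$ with
  $\nm{y(v)-y(v')}\le1$.  For $t\in\Omega_1$, the number $t\cdot(u-u')$
  is congruent modulo $2\pi$ to $\xi_t\cdot(y(v)-y(v'))\in[-1,1]$.  So
  the Fourier coefficient of $\mathbf1_{\Omega_1}$ at $u-u'$ is at least
  $\vol(\Omega_1)/2$.  Fixing $u'$ and using Parseval's identity gives
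  the first bound in \eqref{e:two}.

  For the second, choose $\eta$ with $\nm\eta\le1$ and
  $\eta\cdot z=-\nm z$.  Write
  $\chi(y)e^{\eta\cdot y}=\int\tilde\chi(\xi)e^{\iu\xi\cdot y}\dd\xi$.
  For every $N$, $|\tilde\chi(\xi)|\le C_N(1+\nm\xi)^{-N}$ uniformly in
  $\eta$, and
  \begin{align*}
    \chi(y-z)=e^{-\nm z}e^{-\eta\cdot y}
    \int\tilde\chi(\xi)e^{\iu\xi\cdot(y-z)}\,\dd\xi.
  \end{align*}
  For any $t$ in the torus, let $\vartheta_t(x)=[t\cdot x]$, $x\in G$.
  Fourier inversion on $\Ints^d$ gives
  \begin{align*}
    |M_z(u)|\le e^{-\nm z}\int|\tilde\chi(\xi)|
    \int|\Phi_0-\Phi_1|(\vartheta_t+\xi,\eta)\,\dd t\,\dd\xi.
  \end{align*}
  Suppose $\nm\xi\le\sqrt R/2$.  By \eqref{e:near} and \eqref{e:cover},
  the part of the inner integral over $\Omega$ is at most
  $C\rx\vol(\Omega_1)$.  For $t\notin\Omega$, subadditivity of $\sqrt V$
  gives $V(\vartheta_t+\xi)\ge R/4$.  By \eqref{e:decay}, the integrand
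  is then at most $C\exp(-cn^{1/10})$.  For $\nm\xi>\sqrt R/2$, the inner
  integral is at most $C$, and the integral of $|\tilde\chi|$ over this
  range is smaller than any fixed power of $1/n$.  Since
  $\rx\vol(\Omega_1)\ge n^{-C}$, the second bound in \eqref{e:two}
  follows.
\end{proof}

\subsection{Lemmas for general case}
\begin{proof}[Proof of Lemma \ref{l:frame}]
  The set $\Theta=\{\theta\in\Reals^d:Q(\theta\cdot U)\ge\gamma\}$
  contains a neighborhood of 0.  It is bounded because $U$ has a density,
  so that thin slabs have uniformly small probability.  Choose
  $\theta_1,\ldots,\theta_d\in\Theta$ whose absolute determinant is at
  least half of the supremum, and use $\theta_j\cdot x$ as coordinates.
  The first assertion is then clear.  By Cramer's rule,
  $\Theta\subset[-2,2]^d$ in the dual coordinates.  So
  $3\sqrt d\,\theta\notin\Theta$ for every unit vector $\theta$.  That
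  is, every slab of width $1/(3\sqrt d)$ has probability less than
  $\gamma$, and \eqref{e:slab} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:boundary}]
  The set $\partial D$ is covered by $m$ sets $H$, each of which is the
  boundary of a convex set or the zero set of a nonzero polynomial of
  degree at most $m$.  It suffices to treat one such $H$.  By
  conditioning and translation, we may take $U_0=0$.  Let $U_i^0$ and
  $U_i^1$ be independent copies of $U_i$.  Applying the Cauchy-Schwarz
  inequality $k$ times,
  \begin{align*}
    \pr\Big\{\dist\Big(\sum_iU_i,H\Big)\le1\Big\}^{2^k}
    \le\pr\Big\{\dist\Big(\sum_iU_i^{\rx_i},H\Big)\le1
    \text{ for all }\rx\in\{0,1\}^k\Big\}.
  \end{align*}
  The points $\sum_iU_i^{\rx_i}$ are the vertices of a combinatorial cube
  with edges $g_i=U_i^1-U_i^0$.  Let $K=K(d,m)$ be large.  Call the cube
  generic if every $g_i$ is at distance greater than $Kd$ from the span
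  of any $d-1$ of the other edges.  By \eqref{e:slab}, this fails with
  probability at most $C\gamma$.  It remains to show that a generic cube
  has a vertex at distance greater than 1 from $H$.

  For a generic cube, any set $I$ of $d$ indices and any unit vector
  $\theta$,
  \begin{align} \label{e:generic}
    \max_{i\in I}|\theta\cdot g_i|>K.
  \end{align}
  Otherwise the matrix $(g_i)_{i\in I}$ has a singular value at most
  $K\sqrt d$, so $\nm{\sum_Ia_ig_i}\le K\sqrt d$ for some unit vector
  $a$.  The edge with the largest $|a_i|$ is then within $Kd$ of the span
  of the others.  By \eqref{e:generic}, the parallelepiped
  $P_I=\{\sum_Ia_ig_i:|a_i|\le1\}$ contains the ball of radius $K$ about
  0.

  First let $H$ be the boundary of a convex set, and suppose all the
  vertices are within 1 of $H$.  Form $d$ disjoint groups of $d+1$ edges.
  In each group take a nontrivial relation $\sum a_ig_i=0$, and choose
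  signs $\sigma_i$ with $\sigma_ia_i=|a_i|$.  Let $x$ be a vertex with
  $2\rx_i-1=\sigma_i$ for all $i$ in the groups.  Let $\theta$ be an
  outer unit normal at a point of $H$ within 1 of $x$.  Since
  $x-\sigma_ig_i$ is also a vertex, $\sigma_i\theta\cdot g_i\ge-2$.  In
  each group $\sum|a_i|\,\sigma_i\theta\cdot g_i=0$, so the edge with the
  largest $|a_i|$ has $|\theta\cdot g_i|\le2d$.  These $d$ edges
  contradict \eqref{e:generic} if $K\ge2d$.

  Now let $H=\{p=0\}$.  Let $N$ be the maximum of $|p|$ over the
  vertices, attained at $x$.  Change the signs of the edges so that the
  vertices are $x+\sum\rx_ig_i$.  Choose disjoint sets $I_1,\ldots,I_m$
  of $d$ indices in turn, each maximizing the absolute determinant among
  the edges not yet used.  By Cramer's rule, $g_i\in P_{I_l}$ whenever
  $i\in I_{l'}$ and $l'\ge l$.  Denote by $\nabla^jp$ the $j$th
  derivative of $p$ at $x$, as a multilinear form.  We claim that for
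  $j=m,m-1,\ldots,1$,
  \begin{align} \label{e:markov}
    |\nabla^jp\,[v_1,\ldots,v_j]|\le CN
    \quad\text{if } v_l\in P_{I_{m-j+l}},\ l=1,\ldots,j,
  \end{align}
  with $C=C(d,m)$.  By multilinearity, we may take each $v_l$ to be an
  edge with index in $I_{m-j+l}$.  The mixed difference of $p$ at $x$
  along $v_1,\ldots,v_j$ is at most $2^jN$ in absolute value.  By
  Taylor's formula, it equals $\nabla^jp\,[v_1,\ldots,v_j]$ plus a linear
  combination, with bounded coefficients, of terms
  \begin{align*}
    \nabla^{j'}p\,[v_1',\ldots,v_{j'-j}',v_1,\ldots,v_j],
    \quad j<j'\le m,
  \end{align*}
  where each $v_i'$ is one of $v_1,\ldots,v_j$.  Each $v_i'$ lies in
  $P_{I_l}$ for all $l\le m-j$.  So these terms are at most $CN$ by the
  cases of \eqref{e:markov} already established, and the claim follows.

  Since each $P_{I_l}$ contains the ball of radius $K$,
  \eqref{e:markov} gives $\nm{\nabla^jp}\le CNK^{-j}$ for $1\le j\le m$.
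  As $p$ is not identically zero, $N>0$.  For $\nm y\le1$ and $K$ large,
  $|p(x+y)-p(x)|\le CN/K<N=|p(x)|$.  Hence $\dist(x,H)>1$.
\end{proof}

\end{document}
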